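\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rc}{\mathrm{Rc}}

\begin{document}

\title{Einstein metrics on $3$-sphere bundles over products of K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C25}
\keywords{Einstein manifold, sphere bundle, torus bundle, mapping degree}

\begin{abstract}
We construct positive Einstein metrics on $3$-sphere bundles over an arbitrary product of Fano K\"ahler-Einstein manifolds. The bundles include $S(\cL^k\oplus\cL^l)$ for all non-zero $k,l$ and all line bundles $\cL$ whose class is a rational combination of the first Chern classes of the factors. The result extends to torus bundles of higher rank. A second construction treats large characteristic classes. For two factors it gives Einstein metrics on a set of bundles of density one.
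\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is \emph{Einstein} if $\mathrm{Ric}(g)=\lambda g$, and we call it positive if $\lambda>0$. Many of the known closed examples are fiber bundles on which this equation becomes algebraic or reduces to ordinary differential equations \cite[Chap.~9]{Bes}. A particularly useful base is a product
\[
B=V_1\times\dots\times V_m
\]
of Fano K\"ahler-Einstein manifolds. Wang and Ziller \cite{WZ} found an Einstein metric on every principal torus bundle over $B$ that has finite fundamental group and characteristic classes in the span of the $c_1(V_i)$. Einstein metrics on $2$-sphere bundles originate with Page \cite{Pag}, and were extended to such products in \cite{KS,WW}.

Less is known about $3$-sphere bundles. Let $n_i=\dim_{\mathbb C}V_i$, and write $c_1(V_i)=p_ia_i$ with $p_i>0$ and $a_i$ indivisible. An integer $m\times2$ matrix $q$ determines line bundles $\cL_1,\cL_2$ with $c_1(\cL_j)=\sum_iq_{ij}a_i$. Let $S(q)$ be the unit sphere bundle of $\cL_1\oplus\cL_2$.

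For $m=1$, Chen \cite{Che} proved that $S(q)$ is Einstein when $|q_{11}|>|q_{12}|>0$, extending the case of $\mathbb CP^1$ in \cite{HSY}. L\"u, Page and Pope \cite{LPP} treated $q_{12}=0<|q_{11}|<p_1$, and Kunduri and Lucietti \cite{KL} allowed lens space fibers. All these metrics are explicit. For $m>1$, Houri, Oota and Yasui \cite{HOY} gave explicit local solutions together with the integrality conditions for closing them up, but did not solve these conditions. There are also Sasaki-Einstein examples \cite{GMSW,BTF}, which require a linear relation between $c_1(B)$ and the $c_1(\cL_j)$.

Our first result holds for any number of factors. Put $\kappa_i=n_i/(n_i+1)$.

\begin{theorem}\label{main}
Suppose that there are real numbers $x,y$ with
\begin{equation}\label{cond}
|q_{i1}-xq_{i2}|\le\kappa_ip_i,\qquad|q_{i2}-yq_{i1}|\le\kappa_ip_i,\qquad1\le i\le m.
\end{equation}
Then $S(q)$ carries a positive Einstein metric.
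\end{theorem}

\begin{corollary}\label{cor}
The following manifolds carry positive Einstein metrics:
\begin{enumerate}
\item $S(\cL^k\oplus\cL^l)$, for every $\cL$ with $c_1(\cL)\in\sum_i\mathbb Za_i$ and all non-zero integers $k,l$;
\item $S(q)$, whenever $|q_{ij}|<p_i$ for all $i,j$.
\end{enumerate}
\end{corollary}

For (1) take $x=k/l$ and $y=l/k$. For (2) take $x=y=0$, and note that $p_i-1\le\kappa_ip_i$ because $p_i\le n_i+1$ \cite{KO}.

\begin{remark}
When $m=1$, part (1) contains Chen's theorem and part (2) contains that of L\"u, Page and Pope. When $m>1$, Chen's theorem applied to $B$ itself requires $c_1(\cL)$ to be proportional to $c_1(B)$.
\end{remark}

Theorem \ref{main} is a special case of a statement about torus bundles of higher rank. Let $\mathbb T=\ft/2\pi\Lambda$ be an $r$-torus, and let $P\to B$ be a principal $\mathbb T$-bundle with real characteristic class $\sum_ic_1(V_i)\otimes\xi_i$, where $\xi_i\in\ft$. Given primitive vectors $v_0,v_1\in\Lambda$, form a closed manifold $M$ from $[0,1]\times P$ by collapsing the circle generated by $v_a$ over the endpoint $a$.

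\begin{theorem}\label{gen}
Let $r\ge2$. Suppose that
\begin{enumerate}
\item[(i)] $v_0,v_1,\xi_1,\dots,\xi_m$ span $\ft$;
\item[(ii)] for $a=0,1$ there is $\nu_a\in\ft^*$ with $\nu_a(v_a)=1$ and $|\nu_a(\xi_i)|\le\kappa_i$ for all $i$.
\end{enumerate}
Then $M$ carries a positive Einstein metric.
\end{theorem}

Theorem \ref{main} is the case in which $v_0,v_1$ is the standard basis of $\Lambda=\mathbb Z^2$ and $\xi_i=(q_{i1},q_{i2})/p_i$. Other choices with $r=2$ give lens space bundles.

\begin{remark}
Condition (i) says that $\pi_1(M)$ is finite, so it is necessary. Condition (ii) is automatic if neither $v_0$ nor $v_1$ lies in the span of the $\xi_i$.
\end{remark}

Condition \eqref{cond} keeps $q$ within bounded distance of the matrices of rank at most one. Our next result concerns the opposite regime.

\begin{theorem}\label{large}
Let $m\ge2$ and $r=2$. There is $\varepsilon>0$, depending only on the $n_i$, with the following property. Suppose that $\xi_1,\xi_2$ and $v_0,v_1$ are bases of $\ft$, and that the coordinates of $v_0,v_1,\xi_3,\dots,\xi_m$ in the basis $\xi_1,\xi_2$ are at most $\varepsilon$ in absolute value. Then $M$ carries a positive Einstein metric.
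\end{theorem}

\begin{corollary}\label{dens}
If $m=2$, then $S(q)$ carries a positive Einstein metric for all but $O(N^3)$ of the $(2N+1)^4$ matrices with $|q_{ij}|\le N$. For every $m\ge2$ it does so for a set of matrices of positive lower density.
\end{corollary}

One would like to know whether every $S(q)$ is Einstein. We do not settle this, and for $m\ge2$ the matrices covered by neither Theorem \ref{main} nor Theorem \ref{large} remain open here. Our metrics all have the bundle form \eqref{met} below. Within this class some hypothesis is needed, and for one factor ours is sharp.

\begin{theorem}\label{sharp}
For $m=1$, the manifold $S(q)$ carries a positive Einstein metric of the form \eqref{met} if and only if \eqref{cond} holds.
\end{theorem}

We do not solve the equations explicitly. We shoot from both singular fibers to the hypersurface of maximal volume, following B\"ohm \cite{Boh}, and compute a mapping degree. Degree arguments for Einstein metrics appear in \cite{WZ,But}, and recently for toric four-manifolds in \cite{LS,BL}. The main step is to show that no factor $V_i$ shrinks at a singular fiber. Under (ii), such shrinking would collapse a direction in the torus, and we show that this is impossible. Theorem \ref{large} is proved by gluing in Schwarzschild-Tangherlini metrics, in the spirit of Anderson's Dehn filling \cite{And}.

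The paper is organized as follows. In \S\ref{s2} we set up the Einstein system, and in \S\ref{s3} we prove the a priori estimates. Theorem \ref{gen} is proved in \S\ref{s4}, Theorem \ref{large} and its corollary in \S\ref{s5}, and Theorem \ref{sharp} in \S\ref{s6}.

\section{A family of principal torus bundles}\label{s2}

\subsection{The Einstein system}

Normalize the K\"ahler-Einstein metrics by $\mathrm{Ric}(h_i)=h_i$, and let $\eta_i$ be the K\"ahler forms. Choose a connection $\theta$ on $P$ with curvature $\sum\eta_i\otimes\xi_i$. On $(0,T)\times P$ consider
\begin{equation}\label{met}
\widehat g=dt^2+G(t)(\theta,\theta)+\sum_ib_i(t)h_i,
\end{equation}
where $G(t)$ is an inner product on $\ft$ and $b_i(t)>0$. The norm $|\cdot|$ on $\ft$ and $\ft^*$ is that of $G(t)$.

The shape operator $L$ of $\{t\}\times P$ is $\frac12G^{-1}G'$ on $\ft$ and $b_i'/2b_i$ on $TV_i$. Put
\[
d=\dim P,\quad\rho=\sqrt{\det G}\,\prod b_i^{n_i},\quad H=\operatorname{tr}L=\rho'/\rho,\quad\Delta u=\rho^{-1}(\rho u')'.
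\]
The Ricci endomorphism of $\{t\}\times P$ is \cite{WZ}
\[
\Rc=\sum_i\frac{n_i}{2b_i^2}\,\xi_i\otimes G(\xi_i,\cdot)\ \text{ on }\ft,\qquad
\Rc=\frac{\vartheta_i}{b_i}\ \text{ on }TV_i,\qquad\vartheta_i=1-\frac{|\xi_i|^2}{2b_i}.
\]
Let $R$ be its trace. As in \cite[\S3]{Che}, the mixed Ricci curvatures of $\widehat g$ vanish, and $\mathrm{Ric}(\widehat g)=\widehat g$ is equivalent to
\begin{align}
(\rho L)'&=\rho(\Rc-1),\label{e1}\\
H'&=-|L|^2-1.\label{e2}
\end{align}
The $V_i$-component of \eqref{e1} reads
\begin{equation}\label{eb}
\tfrac12\Delta\log b_i=\vartheta_i/b_i-1.
\end{equation}
Given \eqref{e1}, equation \eqref{e2} is equivalent to
\begin{equation}\label{con}
H^2-|L|^2=R-d+1.
\end{equation}
Since $R'=-2\operatorname{tr}(L\,\Rc)$, the difference of the two sides of \eqref{con}, multiplied by $\rho^2$, is constant along solutions of \eqref{e1}.

From now on $\xi_i$ and $v_a\ne0$ are arbitrary real vectors. We call them the \emph{data}.

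\subsection{Smooth collapse}

Choose $\nu\in\ft^*$ with $\nu(v_0)=1$, and let $\fk=\ker\nu$. Write
\[
|xv_0+X|^2=g^2x^2+K(X+x\phi,X+x\phi),\qquad X\in\fk,
\]
where $K(t)$ is an inner product on $\fk$, $\phi(t)\in\fk$ and $g=1/|\nu|$. The metric closes up smoothly at $t=0$ when $b_i,K,\phi$ are smooth and even, $g$ is smooth and odd, and
\[
b_i(0)>0,\quad K(0)>0,\quad\phi(0)=0,\quad g'(0)=1.
\]
We then call the solution \emph{regular} at $0$. In this case $\rho'(0)>0$, and $\rho L$ tends to $\rho'(0)$ times a projection onto $\mathbb Rv_0$. A solution is \emph{closed} if it is regular at $0$ and, with $v_1$ in place of $v_0$, at $T$.

The following is a version of the initial value theorem of Eschenburg and Wang \cite{EW}.

\begin{lemma}\label{ivp}
For any $b_i(0)>0$, $K(0)>0$ and $\phi''(0)\in\fk$ there is a regular solution of \eqref{e1}--\eqref{e2} with these values. It extends to a unique time $t_*$ at which $H=0$. The solution and $t_*$ depend smoothly on the initial values and the data.
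\end{lemma}

\begin{proof}
Let $ds=g\,dt$, $w=\rho/g$, $x_i=\nu(\xi_i)$ and $\zeta_i=\xi_i-x_iv_0+x_i\phi$. Then \eqref{e1} becomes
\begin{align*}
(w(g^2)_s)_s&=w\Big(\sum n_ix_i^2g^2b_i^{-2}-K(\phi_s,\phi_s)-2\Big),\\
(wK\phi_s)_s&=w\sum n_ix_ib_i^{-2}K\zeta_i,\\
(wg^2K_s)_s&=w\Big(g^2K_sK^{-1}K_s+\sum n_ib_i^{-2}K\zeta_i\otimes K\zeta_i+K\phi_s\otimes K\phi_s-2K\Big),\\
(wg^2(b_i)_s)_s&=w\big(g^2(b_i)_s^2/b_i+2\vartheta_i-2b_i\big),
\end{align*}
with $g^2=0$, $(g^2)_s=2$, $\phi=0$ and $\phi_s=\phi''(0)$ at $s=0$.

Take the first $s$-derivatives as unknowns in the space of bounded holomorphic functions on a small disc. Integrate the first two equations to get new $(g^2)_s$ and $\phi_s$. Insert these in the last two, integrate, and divide by $wg^2$. The quotient $g^2/s$ is close to $2$, and every other occurrence of an unknown is under an integral or carries a factor $s$. So this is a contraction on a small enough disc, locally uniformly in the parameters. The fixed point is analytic in $s$, and $s$ is an even analytic function of $t$. Hence the solution is regular. The difference of the two sides of \eqref{con} is bounded as $t\to0$, so it vanishes.

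By \eqref{e2}, as long as $H\ge0$ the elapsed time and $\int_{t_1}^t|L|^2$ are bounded, for any fixed small $t_1>0$. So $(b_i,G)$ stays in a compact set, and $L$ is bounded by \eqref{con}. The solution therefore reaches $H=0$, where $H'\le-1$.
\end{proof}

\section{A priori estimates}\label{s3}

In this section we consider closed solutions. The positive constants $c,C$ depend only on $r$ and the $n_i$ unless stated otherwise. Estimates on $(0,t_*]$ have mirror images on $[t_*,T)$. For $\nu\in\ft^*\setminus0$ put $g_\nu=1/|\nu|$. Also put
\[
A_i=|\xi_i|/\sqrt{b_i},\qquad\rho_*=\rho(t_*)=\max\rho,\qquad\epsilon^2=\min_ib_i(0).
\]

\begin{lemma}\label{basic}
For non-zero $X\in\ft$ and $\nu\in\ft^*$,
\begin{align}
\Delta\log|X|&\ge\sum_i\frac{n_iG(\xi_i,X)^2}{2b_i^2|X|^2}-1,\label{vec}\\
\Delta\log g_\nu&\le\sum_i\frac{n_i\nu(\xi_i)^2g_\nu^2}{2b_i^2}-1.\label{cov}
\end{align}
Moreover $A_i^2\le2/(n_i+1)$. Hence $\frac12\le\kappa_i\le\vartheta_i\le1$ and $R\ge\sum n_i/b_i$.
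\end{lemma}

\begin{proof}
For $e=X/|X|$ we have $(\log|X|)'=G(Le,e)$, with derivative
\[
G(L'e,e)+2\big(|Le|^2-G(Le,e)^2\big).
\]
For the unit vector $e$ dual to $\nu/|\nu|$ we have $(\log g_\nu)'=G(Le,e)$, and the same formula holds with $-2$ in place of $2$. Now \eqref{e1} gives \eqref{vec} and \eqref{cov}. By \eqref{vec} and \eqref{eb},
\begin{equation}\label{eA}
\Delta\log A_i\ge b_i^{-1}\big(\tfrac{n_i+1}2A_i^2-1\big).
\end{equation}
Evaluate this at a maximum of $A_i$, noting that $\Delta u=2u''$ at an endpoint.
\end{proof}

\begin{lemma}\label{univ}
We have $c\le t_*\le T\le C$, and on $(0,t_*]$
\begin{gather*}
L\ge-t,\qquad1/t-dt\le H\le d/t,\qquad|L|\le C/t,\\
ct^2\le b_i\le\min\{C,\ b_i(0)+Ct^2\}.
\end{gather*}
Here $dt$ denotes the product of $d$ and $t$.
\end{lemma}

\begin{proof}
The inequality $H'\le-H^2/d-1$ gives $T\le\pi\sqrt d$ and $H\le d/t$. On $(0,t_*]$ the function $\rho$ increases. Integrating \eqref{vec} and \eqref{eb} from $0$ therefore gives $L\ge-t$.

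It follows that $|L|\le y$, where $y=H+dt$. By \eqref{e2}, $y'\ge-y^2$, so $y\ge1/t$. In particular $t_*\ge d^{-1/2}$. By \eqref{con}, $R\le C/t^2$, so $b_i\ge ct^2$.

Equation \eqref{eb} can be written as
\[
b_i''=2\vartheta_i-2b_i-(H-b_i'/b_i)b_i'.
\]
The expression in parentheses is the trace of $L$ on a subspace, so it is at least $-dt$. Thus $b_i''\le2+Ctb_i'$ wherever $b_i'>0$, and $b_i'\le Ct$.

Finally, $\min b_i\le1$ by \eqref{eb}. Since $b_ie^{t^2}$ increases on $[0,t_*]$, and similarly at the other end, $b_i\le C$ at one endpoint. Hence $b_i(t_*)\le C$, and so $b_i\le C$ everywhere.
\end{proof}

We use two consequences repeatedly. First, $b_i$, $|X|$, $g_\nu$ and $\rho/t$ are nondecreasing on $(0,t_*]$ up to a bounded factor. Second, $H\le d/t$ gives
\begin{equation}\label{doub}
\int_0^{t/2}\rho\ge ct\rho(t)\ge c\int_0^t\rho\qquad(t\le t_*).
\end{equation}

\begin{lemma}\label{tame}
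Suppose $\epsilon\ge\delta>0$. Then on $(0,t_*]$, with constants depending on $\delta$,
\[
H=1/t+O(t),\qquad(\log|v_0|)'=1/t+O(t).
\]
In particular $\rho\le C\rho'(0)t$ and $ct\le|v_0|\le Ct$.
\end{lemma}

\begin{proof}
Here $b_i\ge c$, so $\rho''=(R-d)\rho\le C\rho$. Thus $H\le\rho'(0)/\rho+Ct$. Lemma \ref{univ} gives $\rho\ge\rho'(0)te^{-Ct^2}$, and the estimate for $H$ follows. By \eqref{vec},
\[
(\log|v_0|)'\ge\rho'(0)/\rho-t\ge1/t-Ct.
\]
The upper bound follows from $L\le H+Ct$.
\end{proof}

The next lemma shows that the torus cannot collapse. It does not use condition (ii). Fix a background norm $\|\cdot\|$ on $\ft$.

\begin{lemma}\label{nocol}
If the data range over a bounded set, then $G(t_*)$ is uniformly bounded below.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of solutions, and of covectors with $\|\nu\|=1$, such that $g=g_\nu$ tends to $0$ at $t_*$. Then $g\to0$ uniformly. Pass to a subsequence along which, at each end, $\epsilon$ either tends to $0$ or stays bounded below. We claim that for each fixed small $t$
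\begin{equation}\label{flux}
\limsup\frac{\rho g'}{\rho_*g}(t)\le\omega(t),\qquad\text{where }\omega(t)\to0\text{ as }t\to0.
\end{equation}

Suppose that $\epsilon\to0$, and let $b_j(0)=\epsilon^2$. Then $b_j(\tau)\le C\tau^2$ for $\epsilon\le\tau\le t_*$. Integrating \eqref{eb} over $[0,T]$ gives $\int\rho/b_j\le2\int\rho\le C\rho_*$. Hence for $t\ge\epsilon$
\[
\frac{\rho(t)}t\log\frac{t_*}t\le C\int_t^{t_*}\frac{\rho}{\tau^2}\,d\tau\le C\rho_*.
\]
As $g'/g\le C/t$, this proves \eqref{flux}.

Suppose instead that $\epsilon\ge\delta$. On $\ft$ the operator $L+t$ is nonnegative, with trace at most $1/t+Ct$. By Lemma \ref{tame} its quadratic form is at least $1/t-Ct$ on $v_0/|v_0|$. So it is at most $Ct$ on unit vectors orthogonal to $v_0$. The unit vector $e$ dual to $\nu/|\nu|$ has component $\nu(v_0)g/|v_0|$ along $v_0/|v_0|$, and this tends to $0$ for fixed $t$. Thus $g'/g=G(Le,e)\le Ct+o(1)$, and \eqref{flux} holds again.

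On $[t,T-t]$ we have $b_i\ge ct^2$, so the sum in \eqref{cov} tends to $0$. Integrate \eqref{cov} against $\rho$ over this interval, and use \eqref{flux} at both ends. This gives
\[
\limsup\rho_*^{-1}\int_t^{T-t}\rho\le2\omega(t).
\]
For small $t$ the left side is at least $c$, because $\rho\ge2^{-d}\rho_*$ on $[t_*/2,t_*]$. This is a contradiction.
\end{proof}

We now show that under (ii) a small factor forces a small direction in the torus.

\begin{lemma}\label{sub}
Suppose that $\nu(v_0)=1$ and $|\nu(\xi_i)|\le\kappa_i$ for all $i$. If $\epsilon\le c$, then $g_\nu(t_*)\le C\epsilon^c$.
\end{lemma}

\begin{proof}
Write $g=g_\nu$ and $Z=g'+Hg$. Then $(\rho g)'=\rho Z$ and $Z(0)=2$. The quantity $(g'/g)^2$ is at most the part of $|L|^2$ coming from $\ft$. So \eqref{cov} and \eqref{e2} give
\begin{equation}\label{Z}
Z'=g\Big(\Delta\log g+\frac{g'^2}{g^2}+H'\Big)\le g\Big(-2+\sum_iE_i\Big),\qquad
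E_i=\frac{n_i(\kappa_i^2g^2-b_i'^2)}{2b_i^2}.
\end{equation}
In particular $Z<2$ for small positive $t$. We work on $(0,t_0]$, where $t_0$ is small and depends only on $r$ and the $n_i$.

Suppose that $Z\le2$ on $[0,t]$. Then $\rho g\le2\int_0^t\rho$, and so $g\le2t$. We claim that if $b_i(t)\le1/8$, then at time $t$
\begin{equation}\label{grow}
b_i'\ge ct,\qquad b_i'\ge(\kappa_i+ct^2/b_i-b_i)g.
\end{equation}
Indeed $b_i\le1/4$ on $[0,t]$, so \eqref{eb} gives $(\rho b_i'/b_i)'\ge\rho/2b_i$ there. Hence $b_i$ increases, and $b_i'(\tau)\ge c\tau$ on $[0,t]$ by \eqref{doub}. Consequently
\[
\frac1{b_i(\tau)}\ge\frac1{b_i(t)}+\frac{c(t^2-\tau^2)}{b_i(t)^2}.
\]
Insert this in \eqref{eb}, integrate, and use $\vartheta_i\ge\kappa_i$ and \eqref{doub}. At time $t$ we get
\[
\rho b_i'\ge2(\kappa_i+ct^2/b_i-b_i)\int_0^t\rho.
\]
The expression in parentheses is positive, so \eqref{grow} follows.

Next we show that $E_i\le Ct$. If $b_i\ge1/8$, then $E_i\le Ct^2$. If $b_i\le1/8$ and $b_i^2\le ct^2$, with $c$ as in \eqref{grow}, then $E_i\le0$. In the remaining case $b_i'\ge(\kappa_i-b_i)g$, so $E_i\le Cg^2/b_i\le Ct$. Thus $Z'\le-g$ as long as $Z\le2$ and $t\le t_0$. By continuity all these estimates hold on $(0,t_0]$.

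Let $b_j(0)=\epsilon^2$. On $[\epsilon,t_0]$ we have $b_j\le Ct^2$. After decreasing $t_0$, \eqref{grow} gives $b_j'\ge(\kappa_j+c)g$ and $b_j'/b_j\ge c/t$ there. So $E_j\le-c/t^2$, and $Z'\le-cg/t^2$.

By Lemma \ref{univ}, $g/2t\le Z\le Cg/t$ on $(0,t_0]$. Therefore $Z'\le-cZ/t$ on $[\epsilon,t_0]$, and $g(t_0)\le C\epsilon^c$. Finally $g'/g\le C$ on $[t_0,t_*]$.
\end{proof}

\begin{proposition}\label{cpt}
Let the data range over a compact set on which (i) and (ii) hold, with fixed $\nu_0,\nu_1$. Then the initial values $(b_i(0),K(0),\phi''(0))$ of closed solutions lie in a compact subset of their domain. The same holds at the other end.
\end{proposition}

\begin{proof}
The constants now depend on the compact set. Lemmas \ref{nocol} and \ref{sub} bound $\epsilon$ below at both ends, so $c\le b_i\le C$. By Lemmas \ref{basic} and \ref{tame}, the vectors $\xi_i,v_0,v_1$ have bounded length at $t_*$. They span $\ft$, so $c\le G(t_*)\le C$. Hence $G\le C$ on $[0,T]$, and in particular $K(0)\le C$.

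Lemma \ref{tame} gives $\rho'(0)\ge c\rho_*\ge c$. So $\det K(0)\ge c$, and $K(0)\ge c$. The endomorphism $\rho L$ of $\ft$ is bounded at $t_*$, and its derivative is bounded by \eqref{e1}. Its component $\nu_0\circ\rho L|_{\fk}$ equals $\frac12wK\phi_s$. Thus $\phi''(0)$ is bounded.
\end{proof}

\section{Positive Einstein manifolds}\label{s4}

\subsection{The matching map}

Put $D=m+r(r+1)/2$. At each end the initial values of Lemma \ref{ivp} form an open convex set $\Omega_a$ of dimension $D-1$. To the Cauchy data of a solution at $H=0$ assign
\[
\Pi=\big((b_i/b_1)_{i\ge2},\ (b_i'/b_i)_{i\ge2},\ G/b_1^2,\ G'/b_1^2\big)\in\mathbb R^{2D-2}.
\]
The Cauchy data are a smooth function of $\Pi$. Indeed, $H=0$ determines $b_1'/b_1$. Then $|L|^2$ and the $|\xi_i|^2/b_i^2$ are known, and \eqref{con} determines $\sum n_i/b_i$, hence $b_1$.

Let $F:\Omega_0\times\Omega_1\to\mathbb R^{2D-2}$ be the difference of the values of $\Pi$ for the two regular solutions, the second taken with time reversed. The zeros of $F$ are the closed solutions.

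\subsection{The product solution}

Call the data \emph{split} if, after reordering the factors, $v_0,v_1,\xi_1,\dots,\xi_{r-2}$ is a basis of $\ft$ and the other $\xi_i$ vanish.

\begin{lemma}\label{uniq}
For split data there is exactly one closed solution.
\end{lemma}

\begin{proof}
Rescale $\rho$ so that $\int_0^T\rho=1$, and put $\sigma=\int_0^t\rho$. Let $v^0,v^1,\xi^i$ be the dual basis. The covectors $v^0,v^1$ annihilate the image of $\Rc$. Integrating \eqref{e1} from $T$ and from $0$ respectively gives
\begin{equation}\label{eig}
v^0\circ\rho L=(1-\sigma)v^0,\qquad v^1\circ\rho L=-\sigma v^1.
\end{equation}
So the direction of $G^{-1}v^a$ is constant. At the end where $v_a$ collapses it tends to the direction of $v_a$. Thus $v_a$ is orthogonal to the other basis vectors.

For $i\le r-2$ put $g_i=g_{\xi^i}\le|\xi_i|$. By \eqref{vec} and \eqref{cov},
\[
\Delta\log(|\xi_i|/g_i)\ge\frac{n_i}{2b_i^2}(|\xi_i|^2-g_i^2).
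\]
Integration gives $g_i=|\xi_i|$, so $G$ is diagonal. Then \eqref{eA} is an equality with nonpositive right side, and integration gives $A_i^2=2/(n_i+1)$. So every $\vartheta_i$ is constant.

Let a dot denote $d/d\sigma$. By \eqref{e2} and \eqref{eig},
\begin{equation}\label{prof}
\ddot\rho\le-\rho^{-1}-(\sigma^2+(1-\sigma)^2)\rho^{-3}.
\end{equation}
The function $\rho_0=\sqrt{2\sigma(1-\sigma)}$ satisfies this with equality. The right side is strictly increasing in $\rho$, so $\rho-\rho_0$ has no negative minimum. Hence $\rho\ge\rho_0$.

The function $\chi=\rho b_i'/2b_i$ vanishes at both ends. By \eqref{eb},
\[
1+\dot\chi=\vartheta_i/b_i>0,\qquad\rho^2\ddot\chi=-2(1+\dot\chi)\chi.
\]
In particular $\chi\ddot\chi\le0$. Therefore
\[
0=\int_0^1\chi(\rho^2\ddot\chi+2\chi+2\chi\dot\chi)\,d\sigma\le\int_0^1\chi(\rho_0^2\ddot\chi+2\chi)\,d\sigma=-\int_0^1\rho_0^2\dot\chi^2\,d\sigma.
\]
So $\chi=0$ and $b_i=\vartheta_i$. Now \eqref{prof} is an equality, and the same comparison gives $\rho=\rho_0$. By \eqref{eig} and regularity,
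\[
|v_0|=\sqrt2\sin(t/\sqrt2),\qquad|v_1|=\sqrt2\cos(t/\sqrt2).
\]
Conversely, these formulas define a closed solution. It is the product of a round $S^3$ with a constant Einstein metric.
\end{proof}

\begin{lemma}\label{nondeg}
For split data, $dF$ is invertible at the zero of $F$.
\end{lemma}

\begin{proof}
A vector in the kernel gives a solution of the linearized equations on $(0,T)$. Denote variations by $\delta$. If a quantity is constant on the product solution, its variation is unaffected by shifts of $t$. For the quantities below it is smooth and even at both ends.

Let $X\ne v_1$ be a basis vector. By \eqref{e1}, $v^1(\rho LX)$ is constant along every solution, and it vanishes by regularity at $0$. Its variation is a positive multiple of $(\delta G(v_1,X)/|X|^2)'$. Since $\delta G(v_1,X)$ vanishes at $T$, it vanishes identically. The same holds for $v_0$.

For distinct $i,j\le r-2$, the variation of $G(\xi_i,\xi_j)$ satisfies $\Delta u=2u$, and that of $\log A_i$ satisfies $\Delta u=2u/b_i$. Both therefore vanish. The variation of each $\log b_i$ then satisfies $\Delta u=-2u$. The torus-invariant spectrum of this $S^3$ is $0,4,12,\dots$, so $u=0$.

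Thus on the left half the variation only multiplies $|v_1|$ by a constant, and on the right half it only multiplies $|v_0|$ by a constant. The two agree at $t_*$, so both are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
If $v_0$ and $v_1$ are parallel, first move $v_1$ slightly in the hyperplane $\nu_1=1$ to make them independent. Choose $r-2$ of the $\xi_i$ that complete $v_0,v_1$ to a basis, and scale the others linearly to $0$. This gives a path to split data along which (i) and (ii) hold with fixed $\nu_0,\nu_1$.

By Proposition \ref{cpt}, the zeros of the maps $F$ along the path lie in a compact subset of $\Omega_0\times\Omega_1$. So the Brouwer degree of $F$ is constant along the path. By Lemmas \ref{uniq} and \ref{nondeg} it is $\pm1$. Hence there is a closed solution for the original data, and it defines a smooth Einstein metric on $M$.
\end{proof}

\section{Large characteristic classes}\label{s5}

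Now let $r=2$. We start from a solution in which $V_1$ and the circle $\xi_1$ shrink together at one end, while $V_2$ and $\xi_2$ do so at the other. Then we replace each end by a small regular core.

\subsection{The cone point}

Put $n=n_1$, $f=\sqrt{b_1}$ and $d\tau=dt/f$. Let $e_1=\xi_1/|\xi_1|$, and let $e_2$ be a unit vector orthogonal to it. Define
\[
\ell_i=\frac{fb_i'}{2b_i},\qquad\ell_{jk}=fG(Le_j,e_k),\qquad A=A_1,\qquad W=b_1,
\]
and, for $i\ge2$,
\[
Y_i=\frac{b_1}{b_i},\qquad\alpha_i=\frac f{b_i}G(\xi_i,e_1),\qquad\beta_i=\frac f{b_i}G(\xi_i,e_2).
\]
We have $fe_1'=-\ell_{11}e_1$ and $fe_2'=-2\ell_{12}e_1-\ell_{22}e_2$. Let a dot denote $d/d\tau$, and put $\Theta=\ell_1-fH$, which is linear in the $\ell$'s. With $i\ge2$ throughout, \eqref{e1} becomes the polynomial system
\begin{equation}\label{sys}
\begin{aligned}
&\dot A=(\ell_{11}-\ell_1)A,\qquad\dot W=2\ell_1W,\qquad\dot Y_i=2(\ell_1-\ell_i)Y_i,\\
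&\dot\alpha_i=(\ell_1-2\ell_i+\ell_{11})\alpha_i+2\ell_{12}\beta_i,\qquad\dot\beta_i=(\ell_1-2\ell_i+\ell_{22})\beta_i,\\
&\dot\ell_1=\Theta\ell_1+1-\tfrac12A^2-W,\qquad\dot\ell_i=\Theta\ell_i+Y_i-\tfrac12(\alpha_i^2+\beta_i^2)-W,\\
&\dot\ell_{11}=\Theta\ell_{11}+2\ell_{12}^2+\tfrac n2A^2+\tfrac12\textstyle\sum n_i\alpha_i^2-W,\\
&\dot\ell_{22}=\Theta\ell_{22}-2\ell_{12}^2+\tfrac12\textstyle\sum n_i\beta_i^2-W,\\
&\dot\ell_{12}=(\Theta+\ell_{22}-\ell_{11})\ell_{12}+\tfrac12\textstyle\sum n_i\alpha_i\beta_i.
\end{aligned}
\end{equation}
Put $U=(A,W,Y_i,\alpha_i,\beta_i)$. When $A,W,Y_i,\beta_2>0$, giving $U$ is the same as giving the $b_i$, the matrix of $G$ in the basis $\xi_1,\xi_2$, and the coordinates $z$ of $\xi_3,\dots,\xi_m$ in that basis.

The system has a zero $o$ at which
\[
A^2=2/(n+1),\qquad\ell_1=\ell_{11}=\mu:=(2n+2)^{-1/2},
\]
and all other variables vanish. The linearization at $o$ is block triangular. Its eigenvalues, divided by $\mu$, are
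\[
\begin{array}{c|c|c|c|c|c}
W,Y_i,\alpha_i&\beta_i&\ell_i,\ell_{22}&\ell_{12}&(A,\ell_{11}-\ell_1)&\ell_1\\\hline
2&1&-2n&-2n-1&2,\ -2n-2&-4n
\end{array}
\]
So $o$ is hyperbolic. Its unstable manifold $\mathcal W^u$ is locally a graph over $U$. Its stable manifold $\mathcal W^s$ is a hypersurface in the invariant subspace
\[
\mathcal E=\{W=Y_i=\alpha_i=\beta_i=0\}.
\]
The difference of the two sides of \eqref{con}, multiplied by $f^2$, is a polynomial in these variables. Its logarithmic derivative is $2\Theta$, which is negative near $o$, so it vanishes on $\mathcal W^u$.

\subsection{The spherical model}

Put $d_j=2n_j+1$ and $\varrho^2=d_1+d_2$. For $z=0$ there is a solution with $\xi_1\perp\xi_2$, with $b_i=1$ for $i\ge3$, and with
\[
b_1=\frac{\varrho^2\sin^2(t/\varrho)}{2n_1+2},\qquad b_2=\frac{\varrho^2\cos^2(t/\varrho)}{2n_2+2},\qquad A_j^2=\frac2{n_j+1}\quad(j=1,2).
\]
If $V_1,V_2$ are projective spaces, this is a round sphere times $V_3\times\dots\times V_m$. Its orbit lies in $\mathcal W^u$. The same holds at the right end, with time reversed and the indices $1,2$ exchanged.

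Fix a small value of $W$. For given $z$ near $0$, the points of $\mathcal W^u$ near the model with this value of $W$ are parametrized by $u_0=(b_2,\dots,b_m,G)\in\mathbb R^{m+2}$. Define $u_1$ likewise at the right end. Flowing from both sides to $H=0$ and comparing the values of $\Pi$ defines $F_\infty(u_0,u_1;z)\in\mathbb R^{2m+4}$.

\begin{lemma}\label{sph}
The differential of $F_\infty(\cdot,\cdot\,;0)$ at the model is invertible.
\end{lemma}

\begin{proof}
A vector in the kernel gives a solution of the linearized equations that is tangent to the unstable manifold at each end. So the variations of the variables in \eqref{sys} decay exponentially as $\tau\to-\infty$. Integrating the first two lines of \eqref{sys} backwards shows that the variations of $\log b_i$, $\log|\xi_1|$, $\log|\xi_2|$ and $\alpha_2/\beta_2$ are bounded. The quantities considered next are constant on the model, so their variations do not depend on the parametrization. At the left end $\rho=O(t^3)$ and their $t$-derivatives are $O(1/t)$. The same holds at the right end.

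For $i\ge3$, the function $\delta\log b_i$ is a bounded solution of $\Delta u=-2u$. It therefore gives an eigenfunction of the unit sphere of dimension $N=d_1+d_2+1$ with eigenvalue $2N-2$. This lies strictly between the consecutive eigenvalues $N$ and $2N+2$, so $u=0$.

For $j=1,2$, the function $\delta\log A_j$ satisfies $\Delta u=2u/b_j$. The function $u=\delta(\alpha_2/\beta_2)\,|\xi_2|/|\xi_1|$ satisfies
\[
\big(\rho|\xi_1|^2|\xi_2|^{-2}u'\big)'=\rho\,n_2|\xi_1|^2b_2^{-2}u.
\]
In each case multiply by $u$ and integrate by parts. The boundary terms vanish by the bounds above, so $u=0$.

What remains is a variation of the doubly warped product with warping functions $f_j=\sqrt{(2n_j+2)b_j}$ and fibers of dimensions $d_j$. Rescale so that on the model $f_1=\sin t$ and $f_2=\cos t$. Put $K_j=(1-f_j'^2)/f_j^2$ and $\omega_j=f_j'/f_j$. The equations are
\[
-d_1\frac{f_1''}{f_1}-d_2\frac{f_2''}{f_2}=-\frac{f_1''}{f_1}+(d_1-1)K_1-d_2\omega_1\omega_2=-\frac{f_2''}{f_2}+(d_2-1)K_2-d_1\omega_1\omega_2=N-1.
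\]
Combining them with $K_j'=-2\omega_j(f_j''/f_j+K_j)$ gives, for $k_j=\delta K_j$,
\begin{align*}
(k_1\sin^{d_1+1}t)'&=\tfrac{d_2(d_2-1)}{d_1}\,k_2\sin^{d_1}t\cos t,\\
(k_2\cos^{d_2+1}t)'&=-\tfrac{d_1(d_1-1)}{d_2}\,k_1\cos^{d_2}t\sin t.
\end{align*}
At the left end $k_1=O(t^{-2})$ and $k_2=O(1)$, and symmetrically at the right end. Integrating the first equation from $0$ and the second from $\pi/2$ shows that both functions are bounded, and that
\[
\sup|k_1|\le\frac{d_2(d_2-1)}{d_1(d_1+1)}\sup|k_2|,\qquad\sup|k_2|\le\frac{d_1(d_1-1)}{d_2(d_2+1)}\sup|k_1|.
\]
The product of the two constants is less than $1$, so $k_1=k_2=0$. The equations then give $\delta(\omega_1\omega_2)=0$.

On the hypersurface $H=0$ we also have $d_1\delta\omega_1+d_2\delta\omega_2=0$. Since $\omega_1>0>\omega_2$, it follows that $\delta\omega_j=0$ there, and then $\delta f_j=0$. So the Cauchy data have zero variation, and the kernel is trivial.
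\end{proof}

\subsection{The cores}

For real $\lambda$ and $\pi_i$ $(i\ge2)$, replace $\Rc-1$ in \eqref{e1} by $\Rc-\lambda$, and replace $\vartheta_i$ by $\pi_i-|\xi_i|^2/2b_i$. With $W=\lambda b_1$ and $Y_i=\pi_ib_1/b_i$ we obtain \eqref{sys} again. The contraction argument of Lemma \ref{ivp} applies to these equations too. If $\lambda,\pi_i>0$, then dividing $b_i$ and $\xi_i$ by $\pi_i$ and applying a homothety returns us to \eqref{e1}. This preserves regularity and all the variables in \eqref{sys}.

Regard $v_0,\xi_1$ as a fixed basis of $\ft$, and take $\nu(\xi_1)=0$, so that $\phi$ is a real multiple of $\xi_1$. We identify $\phi$ with this multiple, and orient $e_2$ so that
\[
v_0=|\xi_1|(\phi e_1+\chi e_2),\qquad\chi>0.
\]
Then
\begin{equation}\label{v0}
\dot\chi=(\ell_{22}-\ell_{11})\chi,\qquad\dot\phi=2\ell_{12}\chi.
\end{equation}
Consider the regular solutions with all $b_i(0)=1$ and $\phi''(0)=\psi$. Their remaining parameters are $A(0)$, $\lambda$, and $\pi_i,\xi_i$ for $i\ge2$. When $A(0)^2=2/(n+1)$ and $\psi$ and the other parameters vanish, the solution is the Schwarzschild-Tangherlini metric
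\[
A\text{ constant},\qquad f'^2=\mu^2(1-f^{-2n}),\qquad|v_0|=f'/n\mu^2.
\]
Its orbit converges to $o$. Evaluating the nearby solutions at $t=1$ gives, for each small $\psi$, a disc $\Sigma_\psi$ with $\dim\mathcal W^u$ parameters.

The disc $\Sigma_0$ meets $\mathcal W^s$ transversally at the Schwarzschild-Tangherlini point. Indeed, the derivative of $(W,Y_i,\alpha_i,\beta_i)$ with respect to $(\lambda,\pi_i,\xi_i)$ is invertible. The variation of $A(0)$ is tangent to $\mathcal E$. For this variation $u=\delta\log A$ satisfies $\Delta u=2u/b_1$, $u(0)\ne0$ and $u'(0)=0$. So $|u|$ increases, and the variation is not tangent to $\mathcal W^s$.

Hence, for some $\psi_0>0$ and all $|\psi|\le\psi_0$, the disc $\Sigma_\psi$ meets $\mathcal W^s$ transversally at a nearby point $\sigma_\psi$. The solution through $\sigma_\psi$ lies in $\mathcal E$, so $\ell_{12}$ keeps the sign of $\psi$. By \eqref{v0}, $\phi$ converges along it to a limit $\phi_\psi$ with the sign of $\psi$.

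We now apply the inclination lemma \cite[Chap.~2, \S7]{PdM} to this transversal family, in the following form. For a small neighborhood $\mathcal N$ of $o$ there is a disc $\mathcal D\subset\mathcal W^u$ about $o$ such that, for large $\tau$, the disc $\Sigma_\psi$ contains a subdisc with these properties:
\begin{itemize}
\item it depends continuously on $(\psi,\tau)$ and shrinks to $\sigma_\psi$ as $\tau\to\infty$;
\item its time-$\tau$ image converges to $\mathcal D$ in $C^1$;
\item its orbits lie in $\mathcal N$ from a fixed time up to time $\tau$.
\end{itemize}
The convergence is uniform in $\psi$.

Choose $\mathcal N$ so that $\ell_{22}-\ell_{11}\le-\mu/2$ on it, and choose the value of $W$ in the definition of $F_\infty$ small enough for $\mathcal D$. The time-$\tau$ images are graphs over $U$. So for each $(u_0,z,\psi)$ and large $\tau$ we get a regular solution that takes the value of $U$ prescribed by $(u_0,z)$ at time $\tau$. It depends continuously on these parameters, and its position at time $\tau$ converges to the corresponding point of $\mathcal W^u$. Since the signs of $W$ and $Y_i$ are preserved by the flow, it has $\lambda,\pi_i>0$. We rescale it to a solution of \eqref{e1}.

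Write $v_0=x_0\xi_1+y_0\xi_2$ for this solution. Evaluating at time $\tau$ gives
\[
x_0=\phi-\chi\alpha_2/\beta_2,\qquad y_0=\chi AY_2/\beta_2>0.
\]
By \eqref{v0}, $\chi$ decays exponentially while the orbit is in $\mathcal N$. Therefore
\begin{equation}\label{lim}
x_0\to\phi_\psi,\qquad y_0\to0\qquad\text{as }\tau\to\infty,
\end{equation}
uniformly in $\psi$ and in $(u_0,z)$ near the model. At the right end we obtain $v_1=x_1\xi_2+y_1\xi_1$ in the same way.

\begin{proof}[Proof of Theorem \ref{large}]
Let the given vectors be $\bar x_0\xi_1+\bar y_0\xi_2$ and $\bar x_1\xi_2+\bar y_1\xi_1$. They are independent. After exchanging them and changing their signs if necessary, we may therefore assume $\bar y_0,\bar y_1>0$.

Let $\mathcal B$ be a small closed ball about the model in $(u_0,u_1)$-space. By Lemma \ref{sph}, $F_\infty(\cdot,\cdot\,;0)$ has degree $\pm1$ on $\mathcal B$. Let $\widetilde F$ be the matching map of the regular solutions just constructed, with parameters $(u_a,\psi^a,\tau^a)$ at the end $a$. By \eqref{lim} we can choose $\tau_0$ and then $\varepsilon$ so that, when $\tau^a\ge\tau_0$ and $|z|\le\varepsilon$ in the maximum norm,
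\begin{itemize}
\item $|\widetilde F-F_\infty(\cdot,\cdot\,;0)|<|F_\infty(\cdot,\cdot\,;0)|$ on $\partial\mathcal B$;
\item $\pm x_a>\varepsilon$ when $\psi^a=\pm\psi_0$;
\item $y_a>\varepsilon$ when $\tau^a=\tau_0$.
\end{itemize}
These choices depend only on the $n_i$. Given the data, choose $\tau_1$ so large that $y_a<\bar y_a$ when $\tau^a=\tau_1$.

Consider the map $(\widetilde F,x_a-\bar x_a,y_a-\bar y_a)$ on $\mathcal B\times([-\psi_0,\psi_0]\times[\tau_0,\tau_1])^2$. The linear homotopy to
\[
\big(F_\infty(\cdot,\cdot\,;0),\ \psi^a,\ \tfrac12(\tau_0+\tau_1)-\tau^a\big)
\]
has no zeros on the boundary. So the map has degree $\pm1$, and it has a zero. This zero is a closed solution with the given data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dens}]
For $m=2$, the coordinates of $v_0,v_1$ are the entries of $q^{-1}\operatorname{diag}(p_1,p_2)$. So Theorem \ref{large} applies unless $q$ is within a fixed distance of the quadric $\det q=0$. There are $O(N^3)$ such integer points.

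For general $m$, consider the real matrices whose first two rows are independent and for which $|z|<\varepsilon$. They form a nonempty open cone. Theorem \ref{large} applies to its integer points outside a set of density zero, by the same count.
\end{proof}

\section{Bundles over a single factor}\label{s6}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $m=1$, and drop the index $i$. Sufficiency is Theorem \ref{main}, whose metrics have the form \eqref{met}. If \eqref{cond} fails, then by Corollary \ref{cor} we may assume that $\xi=xv_0$ with $|x|\ge1$. Suppose that there is a closed solution.

The second identity in \eqref{eig} still holds. As there, it shows that $v_0\perp v_1$ and that $\omega=(\log|v_1|)'$ is negative. Put $\gamma=(\log|v_0|)'$, $\beta=b'/b$ and $k=|\xi|^2/b^2$. Then $H=\gamma+\omega+n\beta$, and
\begin{gather*}
\gamma'=-H\gamma+\tfrac n2k-1,\qquad\omega'=-H\omega-1,\\
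\beta'=-H\beta+2/b-k-2,\qquad k'=2(\gamma-\beta)k.
\end{gather*}
Define
\[
X=\beta'+\beta^2-(\gamma+\omega)\beta,\qquad Y=\beta^2-k-2\omega\beta.
\]
The constraint \eqref{con} reads $nX=1+\omega(2\gamma+n\beta)+\frac n2Y$. Differentiating $Y$ and this identity gives
\begin{align*}
Y'&=2((n+1)\beta-\omega)X+(2\gamma-(n+2)\beta)Y,\\
X'&=(2\gamma-\beta)Y+(\beta-2\gamma-2\omega)X.
\end{align*}
So $\Phi=X|v_0|^2|v_1|^2/b$ vanishes at both ends and satisfies
\[
\Phi'=(2\gamma-\beta)Y|v_0|^2|v_1|^2/b.
\]

Here \eqref{eA} is an equality. By Lemma \ref{basic}, the function $\rho(2\gamma-\beta)=2\rho(\log A)'$ therefore decreases from a positive value to $0$. In particular $2\gamma-\beta\ge0$. Also $\rho(\beta-2\omega)=2\int_0^t\rho\vartheta/b>0$.

At $t=0$ we have $b''=1-b$ and $\omega'=-1/2$. So
\[
Y=\frac{1-b(0)-x^2}{b(0)^2}\,t^2+O(t^4),
\]
which is negative for small $t$. As long as $Y\le0$ we have $\Phi<0$, and hence $X<0$. At a first zero of $Y$ in $(0,T)$ we would have $\beta(\beta-2\omega)=k>0$. Then $\beta>0$ and $Y'<0$, which is impossible. So $Y<0$ on $(0,T)$, and $\Phi(T)<0$. This is a contradiction.
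\end{proof}

\end{document}
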